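\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{A remark on quadratic residues and digitally delicate primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tao's theorem that, for a positive proportion of
primes $p$, the numbers $|kp\pm ja^i|$ with $a,j,k$ bounded and
$i=O(\log p)$ are all composite. Earlier proofs construct a partial covering
system from prime factors of Mersenne-type numbers. We instead take the primes
that are squares to one fixed modulus, and use quadratic reciprocity and the
Selberg upper bound to show that most of them have the required property. The
argument applies equally well to any $O(\log p)$ linear forms whose
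coefficients have only bounded prime factors.
\end{abstract}

\maketitle

\section{Introduction}

Covering congruences were introduced by Erd\H{o}s \cite{erdos} in 1950, in
order to find an arithmetic progression of odd numbers none of which is a prime
plus a power of two. Cohen and Selfridge \cite{cs} and Z.-W.~Sun \cite{zwsun}
treated sums and differences simultaneously, and their work implies that a
positive proportion of the primes are \emph{digitally delicate} in base $2$:
changing any one digit gives a composite number. In base $10$, Erd\H{o}s
\cite{erdos79} showed that there are infinitely many such primes. A positive
proportion in every base was obtained by Tao, as a consequence of the following
result.

\begin{theorem}[Tao {\cite[Theorem 1.2]{tao}}]\label{tao-thm}
For each integer $K\geq 1$ there is a constant $c_K>0$ with the following
property. If $N$ is large enough, then $[N,(1+\frac1K)N]$ contains at least
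$c_KN/\log N$ primes $p$ for which all of the numbers
\[
|kp\pm ja^i| \qquad (1\leq a,j,k\leq K,\quad 0\leq i\leq K\log N)
\]
are composite.
\end{theorem}

Tao's proof has two stages. The first finds a residue class for $p$ in which
most of these numbers have a small prime factor. The second removes, by an
upper bound sieve, those $p$ for which one of the remaining numbers is prime.
Most of the work lies in the first stage. By induction on the base $a$, one
selects many primes $n$ together with distinct prime factors $q$ of $a^n-1$,
using Brun's theorem to make $q/n$ large. These primes are then shared out
among the coefficients $(\pm j,k)$, and each is used to cover one residue class
of exponents $i$ modulo $n$.

Hopper and Pollack \cite{hp} and X.-G.~Sun \cite{xgsun} extended the theorem
to allow a further additive shift, keeping this construction. The version in
\cite{hp} is the shortest we know of; it replaces Brun's theorem by a deeper
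theorem of Stewart on the largest prime factor of $a^n-1$. Pan \cite{pan} and
Benli \cite{benli} have variants in which the numbers in question have many
prime factors, but which do not give a positive proportion.

The purpose of this note is to show that the covering construction can be
omitted altogether. Our proof is most easily written for a slightly more
general statement. Call an integer, of either sign, \emph{$K$-smooth} if it is
non-zero and has no prime factor greater than $K$.

\begin{theorem}\label{main}
For each integer $K\geq 2$ there are constants $c'_K>0$ and $N_K$ with the
following property. Let $N\geq N_K$, and let $\F$ be any set of at most
$K\log N$ pairs $(k,h)$ of $K$-smooth integers. Then $[N,(1+\frac1K)N]$
contains at least $c'_KN/\log N$ primes $p$ such that $|kp+h|$ is composite for
every $(k,h)\in\F$.
\end{theorem}

Theorem \ref{tao-thm} involves at most $2K^3(K\log N+1)\leq 4K^4\log N$ pairs
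$(k,\pm ja^i)$, all with $K$-smooth entries. It therefore follows from Theorem
\ref{main}, applied with $4K^4$ in place of $K$.

The idea is as follows. If $q\equiv 1\pmod{8K!}$ is prime, then the roots
$-h/k$ of \emph{all} our linear forms are quadratic residues modulo $q$. Asking
that $p$ also be a quadratic residue therefore doubles the chance that $q$
divides $kp+h$, for every form at once. Doing this for many $q$ makes prime
values of the forms rarer by as large a constant factor as we please. We need
no multiplicative orders, no information about the factors of $a^n-1$, no
allocation of primes to forms, and no congruences on the exponent $i$.

The second stage, a union bound combined with the sieve, is taken from
\cite{tao}. We quote the same two textbook results as that paper, namely the
prime number theorem in arithmetic progressions and the Selberg upper bound.
The only other input is quadratic reciprocity. The effect of quadratic
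characters on the expected frequency of primes is itself classical: it appears
in the singular series of Hardy and Littlewood \cite[Conjectures F and H]{hl}
for prime values of quadratic polynomials and for sums of a prime and a square.
We are not aware of an earlier use of it in the present problem.

\section{Proof of Theorem \ref{main}}

Fix $K\geq 2$. The letters $p,q,\ell$ denote primes, $\phi$ is Euler's
function, and implied constants depend at most on $K$. The prime number theorem
in arithmetic progressions \cite[Chapter 11]{mv} says that, for fixed coprime
$b$ and $m\geq 1$, the number of primes $p\leq x$ with $p\equiv b\pmod m$ is
asymptotic to $x/(\phi(m)\log x)$. In particular, the sum of the reciprocals of
the primes in such a progression diverges.

Let $W$ be the product of the first $r$ primes $q\equiv 1\pmod{8K!}$, where
$r\geq 1$ will be chosen at the end in terms of $K$. By the divergence just
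mentioned,
\begin{equation}\label{small}
\frac{\phi(W)}{W}=\prod_{q\mid W}\Bigl(1-\frac1q\Bigr)\longrightarrow 0
\qquad\text{as } r\to\infty.
\end{equation}
Let $B$ be the set of squares in $(\Z/W\Z)^\times$.

\begin{lemma}\label{squares}
If $k$ and $h$ are $K$-smooth, then
\[
\#\{b\in B:\ \gcd(kb+h,W)=1\}\leq |B|\Bigl(\frac{\phi(W)}{W}\Bigr)^2.
\]
\end{lemma}

\begin{proof}
Let $q\mid W$. Since $q\equiv 1\pmod 8$, both $-1$ and $2$ are quadratic
residues modulo $q$. For an odd prime $\ell\leq K$, quadratic reciprocity and
the congruence $q\equiv 1\pmod{4\ell}$ give
$(\frac{\ell}{q})=(\frac{q}{\ell})=1$. So every $K$-smooth integer is a
non-zero square modulo $q$, and hence so is $-h/k$. Thus exactly one of the
$(q-1)/2$ non-zero squares $b$ modulo $q$ satisfies $q\mid kb+h$. By the
Chinese remainder theorem, the proportion of $b\in B$ with $\gcd(kb+h,W)=1$ is
\[
\prod_{q\mid W}\Bigl(1-\frac{2}{q-1}\Bigr)
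\leq\prod_{q\mid W}\Bigl(1-\frac1q\Bigr)^2. \qedhere
\]
\end{proof}

Let $N\geq W^2$ be large in terms of $K$ and $r$, and let $\A$ be the set of
primes in $[N,(1+\frac1K)N]$ whose residue modulo $W$ lies in $B$. The prime
number theorem in arithmetic progressions gives
\begin{equation}\label{many}
|\A|\geq\frac{|B|\,N}{2K\phi(W)\log N}.
\end{equation}

Fix $(k,h)\in\F$. We count the $p\in\A$ for which $|kp+h|$ is not composite. At
most $2\sqrt N+1$ of them have $|kp+h|\leq\sqrt N$. For the others, $|kp+h|$ is
a prime greater than $\sqrt N\geq W$, so $p$ lies in one of the residue classes
counted in Lemma \ref{squares}. By the upper bound sieve (Corollary
\ref{pairs}), each class contains
\[
\ll\Bigl(\frac{W}{\phi(W)}\Bigr)^2\frac{N}{W\log^2N}
\]
such primes $p$. Multiplying by the number of classes and using \eqref{many},
we find that
\[
\#\{p\in\A:\ |kp+h|\text{ is not composite}\}
\ll\frac{|B|\,N}{W\log^2N}+\sqrt N
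\ll\frac{\phi(W)}{W}\cdot\frac{|\A|}{\log N},
\]
where the term $\sqrt N$ is absorbed because $N$ is large in terms of $W$.

Now sum over the at most $K\log N$ pairs in $\F$. The number of $p\in\A$ for
which some $|kp+h|$ is not composite is at most
\begin{equation}\label{bad}
C\,\frac{\phi(W)}{W}\,|\A|,
\end{equation}
where $C$ depends on $K$ but not on $r$, $N$ or $\F$. By \eqref{small}, we can
fix $r=r(K)$ so that $C\phi(W)/W\leq\frac12$. At least half of the primes in
$\A$ then have the required property. Since $|B|=2^{-r}\phi(W)$, the theorem
follows from \eqref{many}, with $c'_K=2^{-r}/(4K)$. \qed

\section{Remarks}

The proof describes explicitly a set of primes on which the conclusion usually
holds. By \eqref{small} and \eqref{bad}, for any $K$ and $\varepsilon>0$ there
is a $W$ such that, for large $N$, the conclusion of Theorem \ref{tao-thm}
holds for all but a proportion $\varepsilon$ of the primes in the interval that
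are squares modulo $W$.

The exponent $2$ in Lemma \ref{squares} is what makes the argument work. If $B$
were the set of all invertible classes, the exponent would be $1$, and the
factor $\phi(W)/W$ would be missing from \eqref{bad}.

Theorem \ref{main} places no restriction on the size of $k$ and $h$. The range
$0\leq i\leq K\log N$ in Theorem \ref{tao-thm} can therefore be replaced by any
set of $O(\log N)$ non-negative exponents, and one can include $O(\log N)$
further numbers such as $a^ip\pm j$ or $p\pm 2^u3^v$. On the other hand, the
theorem does not contain the shifted results of \cite{hp,xgsun}, since $ja^i+s$
need not be smooth. For sets of logarithmically many shifts with no
multiplicative structure, see the recent work of Radomskii \cite{rad}. It uses
sieve weights to produce a translate consisting of composite numbers, rather
than a positive proportion of prime translates.

\appendix

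\section{The sieve bound}

We use the Selberg sieve in the following standard form.

\begin{theorem}[{\cite[Theorem 3.13]{mv}}]\label{selberg}
Let $y\geq 4$. For each prime $\ell\leq\sqrt y$, choose $\nu(\ell)$ residue
classes modulo $\ell$, where $0\leq\nu(\ell)\leq 2$ and $\nu(2)\leq 1$. The
number of integers $0\leq t\leq y$ lying in none of the chosen classes is at
most an absolute constant times
\[
\frac{y}{\log^2y}\prod_{\ell\leq\sqrt y}
\Bigl(1-\frac{\nu(\ell)}{\ell}\Bigr)\Bigl(1-\frac1\ell\Bigr)^{-2}.
\]
\end{theorem}

The consequence needed above is routine (compare \cite[Corollary A.2]{tao}),
and we include its proof.

\begin{corollary}\label{pairs}
Let $K,W\geq 2$ and $0\leq b<W$ be integers, let $N\geq W^2$, and let $k,h$ be
$K$-smooth. The number of primes $p\in[N,2N]$ such that $p\equiv b\pmod W$ and
$|kp+h|$ is a prime greater than $\sqrt N$ is
\[
\ll\Bigl(\frac{W}{\phi(W)}\Bigr)^2\frac{N}{W\log^2N},
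\]
with an implied constant depending only on $K$.
\end{corollary}

\begin{proof}
Put $y=2N/W$, so that $4\leq 2\sqrt N\leq y\leq N$, and put $D=K!\,W$, which is
even. Write $p=Wt+b$ with $0\leq t\leq y$. No prime $\ell\leq\sqrt y$ divides
$p$ or $kp+h$. If $\ell\nmid D$, then $\ell\nmid khW$, so this excludes two
distinct classes of $t$ modulo $\ell$. Apply Theorem \ref{selberg} with
$\nu(\ell)=2$ for $\ell\nmid D$ and $\nu(\ell)=0$ for $\ell\mid D$. Since
$1-2/\ell\leq(1-1/\ell)^2$, the product there is at most
$(D/\phi(D))^2\ll(W/\phi(W))^2$. As $\log y\geq\frac12\log N$, this gives the
stated bound.
\end{proof}

\end{document}
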